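\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\TT}{\mathbb T}
\newcommand{\II}{\mathbb I}
\newcommand{\BB}{\mathbb B}
\newcommand{\Lie}{\mathcal L}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Integration via real analyticity]{Integration of generalized complex structures via real analyticity}
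\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bailey and Gualtieri that generalized complex structures over an integrable Poisson manifold are equivalent to weak holomorphic symplectic structures on its Weinstein groupoid. The original proof rests on Bailey's local normal form, and hence on a Nash--Moser iteration. We use instead the ordinary implicit function theorem and elliptic regularity, which make the structure real analytic in suitable coordinates. Complexification then gives a holomorphic Poisson transversal, and the integration is the pullback of the Weinstein groupoid to this transversal.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Every generalized complex manifold $M$ \cite{Hitchin,Gualtieri} carries a real Poisson structure $P$, and the rest of its geometry behaves like a complex structure on the space of symplectic leaves of $P$. This space is usually singular, so one needs a groupoid to make the statement precise. Following work of Crainic \cite{Crainic} and Weinstein \cite{Weinstein}, this was done by Bailey and Gualtieri \cite{BG}. They equip a real symplectic groupoid $G\toto M$ with a \emph{weak holomorphic symplectic structure}: a holomorphic symplectic groupoid $\Phi\toto X$, together with a symplectic Morita equivalence
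\[
X\xleftarrow{\ t\ }E\xrightarrow{\ s\ }M
\]
between the imaginary part of $\Phi$ and $G$. Such a structure differentiates to a generalized complex structure on $M$, and their main result is the following.

\begin{thm}[{\cite[Theorem 1.1]{BG}}]\label{main}
Let $(M,P)$ be an integrable Poisson manifold and $G$ its Weinstein groupoid, that is, its symplectic groupoid with connected and simply connected source fibres. Then differentiation is a fully faithful and essentially surjective functor from weak holomorphic symplectic structures on $G$ to generalized complex structures on $M$ whose real Poisson structure is $P$.
\end{thm}

The deepest ingredient in \cite{BG} is Bailey's local normal form \cite{Bailey}, which is proved by a Nash--Moser iteration on shrinking domains. Bailey expresses the hope of an easier argument \cite[Section 1]{Bailey}; the later neighbourhood theorem of \cite{BCL} again uses Nash--Moser. Given the normal form, Bailey and Gualtieri integrate the local holomorphic Poisson structures using \cite{LSX}, glue the resulting forms over double and triple overlaps, and extend them from a local groupoid to a global one. A separate reduction handles Poisson rank $2 \bmod 4$. The proof given here uses none of these steps. It has three parts.

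First, in Section \ref{sec:diff}, we describe differentiation by one equation between complex Dirac structures,
\[
t^!L_\pi=e^{\Omega_E}s^!L .
\]
Here $L$ is the generalized complex structure, $\pi$ is the holomorphic Poisson structure on $X$, and $\Omega_E$ is a complex $2$-form on $E$. Functoriality and full faithfulness follow by comparing two such equations.

Second, in Section \ref{sec:local}, we show that a generalized complex structure is locally isomorphic to a real analytic one. Its complexification is a holomorphic Dirac structure, which splits by an elementary induction. The resulting local model is weaker than Bailey's, because it involves a complex gauge transform, but this is all that the theorem requires.

Third, in Section \ref{sec:exist}, we take a disjoint union $X$ of transversals from these local models and pull $G$ back to $X$. The holomorphic symplectic form is given by a global formula, so nothing has to be glued.

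Section \ref{sec:dirac} fixes notation. Beyond the basics of Dirac structures and symplectic groupoids, we quote the Newlander--Nirenberg theorem, two classical facts on elliptic equations (Section \ref{sec:analytic}), and the integration theorem for multiplicative $2$-forms (Section \ref{sec:mult}). No result of \cite{BG} or \cite{Bailey} is assumed.

\begin{rem}(Sources of the method)
The analyticity argument adapts Malgrange's proof of the Newlander--Nirenberg theorem \cite{Malgrange} (see also \cite{Street}), with the Kuranishi gauge of Gualtieri's deformation theory \cite[Section 5]{Gualtieri}. Weinstein \cite{Weinstein} proposed studying real analytic complex Dirac structures by complexification. The multiplicative form that we put on $G$ is, in the untwisted case, that of Crainic's Hitchin groupoid \cite{Crainic}. Equations like the one above describe dual pairs in the work of Frejlich and M\u{a}rcu\c{t} \cite{FM}, and gauge transforms and pullbacks of symplectic groupoids go back to \cite{BR,Xu04}.
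\end{rem}

\begin{rem}(Conventions)
We take $M$ connected; otherwise one works on each component. As usual, groupoids and bibundles may be non-Hausdorff, while their bases are Hausdorff and second countable. On a fibre product we omit the pullbacks of forms along the projections.
\end{rem}

\section{Dirac structures and generalized complex structures}\label{sec:dirac}

This section collects standard material, for which see \cite{Gualtieri,FM}.

Every exact Courant algebroid on $M$ is isomorphic to $\TT M=TM\oplus T^*M$, with pairing $\pair{v+\xi,w+\eta}=\xi(w)+\eta(v)$ and bracket
\[
[v+\xi,w+\eta]=[v,w]+\Lie_v\eta-\iota_wd\xi+\iota_w\iota_vH
\]
for a closed $3$-form $H$, the \emph{twist}. The isomorphisms covering the identity are the \emph{gauge transforms} $e^b(v+\xi)=v+\xi+\iota_vb$ by $2$-forms $b$; the map $e^b$ takes twist $H$ to twist $H-db$. An \emph{$H$-Dirac structure} is a Lagrangian subbundle closed under the bracket. For instance, a bivector $P$ is Poisson exactly when $\gr P=\{P\xi+\xi\}$ is $0$-Dirac. We also use these notions with complex coefficients, and in the holomorphic category.

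The pullback of a family $L$ of subspaces along a smooth map $f$ is defined pointwise by
\[
f^!L=\{v+f^*\xi : f_*v+\xi\in L\}.
\]
It preserves the Lagrangian property and satisfies $(f\circ g)^!=g^!f^!$ and $f^!e^b=e^{f^*b}f^!$. If $f$ is a surjective submersion, then $f^!L$ determines $L$, and $L$ is $H$-Dirac if and only if $f^!L$ is $f^*H$-Dirac, as one sees in product coordinates.

\begin{lem}\label{descent}
Let $f:Z\to Y$ be a surjective submersion.
\begin{enumerate}
\item A form, or a family of Lagrangian subspaces, on $Z$ is a pullback from $Y$ if its two pullbacks to $Z\times_YZ$ agree.
\item Suppose the fibres of $f$ are connected. Then a closed $2$-form whose kernel contains $\ker f_*$ is a pullback from $Y$, and so is an $f^*H$-Dirac structure containing $\ker f_*$. This also holds in the holomorphic category.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\sigma$ be a local section of $f$. Pulling the hypothesis back along $z\mapsto(z,\sigma f(z))$ shows that the object equals its pullback by $\sigma\circ f$. The local objects on $Y$ so obtained agree on overlaps, by uniqueness.

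(2) For a vertical vector field $v$, the operator $\Lie_v$ kills the form, and $\Lie_v=[v,\cdot\,]$ preserves the Dirac structure. So in any product chart the object is a pullback. The value it determines at a point of $Y$ is locally constant along the fibre, hence constant.
\end{proof}

\begin{defn}
A \emph{generalized complex structure} is a pair $(H,L)$, where $H$ is real and $L\subset\TT M\otimes\C$ is an $H$-Dirac structure with no nonzero real element. A \emph{morphism} $(H',L')\to(H,L)$ is a real $2$-form $b$ with $H=H'-db$ and $L=e^bL'$.
\end{defn}

Thus $L=\{\II u+iu:u\in\TT M\}$ for an orthogonal complex structure $\II$ on $\TT M$. The \emph{real Poisson structure} $P$ is defined by letting $P\xi$ be the vector part of $\II\xi$. To keep track of it we use the imaginary part of a complex Dirac structure (compare \cite{Gualtieri,BGZ}),
\[
\Im L=\{v+\Im\xi : v+\xi\in L,\ v\text{ real}\}.
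\]
Directly from the definitions,
\[
\Im(e^\beta L)=e^{\Im\beta}\Im L,\qquad \Im(f^!L)=f^!\Im L .
\]
For a generalized complex structure we have $\Im L=\gr P$, since $\II u+iu$ has real vector part exactly when $u$ is a covector.

\begin{example}\label{holpoisson}
A holomorphic Poisson manifold $(X,\pi)$ has the untwisted generalized complex structure
\[
L_\pi=T_{0,1}X\oplus\{\pi\zeta+\zeta:\zeta\in T^*_{1,0}X\}.
\]
We write $P_\pi$ for its real Poisson structure. If $t$ is a smooth submersion to $X$, the covector parts of elements of $t^!L_\pi$ lie in $t^*T^*_{1,0}X$. In particular, $t^!L_\pi$ contains no nonzero real covector.
\end{example}

\section{Differentiation of weakly holomorphic symplectic groupoids}\label{sec:diff}

In this section we construct the functor of Theorem \ref{main} and show that it is fully faithful.

\subsection{Symplectic groupoids and Morita equivalences}\label{sec:groupoids}

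We refer to \cite{MM,Xu91} for background. A symplectic groupoid $(G,\omega)\toto M$ induces the Poisson structure $P=t_*\omega^{-1}t^*$. For $1$-forms $\xi$ on $M$, the vector fields $\xi^R$ defined by $\iota_{\xi^R}\omega=t^*\xi$ are right-invariant and span $\ker s_*$. They identify the Lie algebroid of $G$ with $T^*M$, with anchor $P$ and bracket $[\xi,\eta]_P=\Lie_{P\xi}\eta-\iota_{P\eta}d\xi$. Any multiplicative $2$-form pulls back to zero on the units and changes sign under inversion.

A Morita equivalence between $\Phi\toto X$ and $G\toto M$ is a biprincipal bibundle $X\xleftarrow{t}E\xrightarrow{s}M$. In particular, if $a$ is the left action, then $(a,\pr_E):\Phi\times_XE\to E\times_ME$ is a diffeomorphism. A form $\theta_E$ is \emph{equivariant} for a multiplicative form $\theta_\Phi$ if $a^*\theta_E=\theta_\Phi+\theta_E$, and similarly on the right. A Morita equivalence of symplectic groupoids is \emph{symplectic} if it carries a symplectic form $\omega_E$ that is equivariant on both sides. These compose by $E\circ F=(E\times_MF)/G$, with the form induced by $\omega_E+\omega_F$. The inverse of $E$ is obtained by exchanging the two sides and negating $\omega_E$.

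Let $E$ be symplectic, and let $P_X$ be the Poisson structure induced by $\Phi$. The vectors $\zeta_E=a_*(\zeta^R,0)$, for $\zeta\in T^*X$, make up $\ker s_*$, and equivariance gives
\begin{equation}\label{generators}
\iota_{\zeta_E}\omega_E=t^*\zeta,\qquad t_*\zeta_E=P_X\zeta .
\end{equation}
Hence $t^!\gr P_X=\ker t_*+e^{\omega_E}\ker s_*$. For the inverse bibundle this reads $s^!\gr P=\ker s_*+e^{-\omega_E}\ker t_*$. Therefore
\begin{equation}\label{realpair}
t^!\gr P_X=e^{\omega_E}s^!\gr P .
\end{equation}
The same argument applies to a holomorphic symplectic Morita equivalence $(Q,\Omega_Q)$ between groupoids over $(X,\pi)$ and $(X',\pi')$. After adding $T_{0,1}Q$ to both sides, it gives
\begin{equation}\label{holpair}
t^!L_\pi=e^{\Omega_Q}s^!L_{\pi'} .
\end{equation}

\begin{rem}\label{determines}
If \eqref{realpair} holds for some bivectors on $X$ and $M$, then the first must be the one induced by $\Phi$, because the right side contains $\zeta_E+t^*\zeta$. The same is true of \eqref{holpair}. In particular, the imaginary part of \eqref{holpair} for $Q=\Phi$ shows that if $(\Phi,\Omega_\Phi)$ induces $\pi$, then $(\Phi,\Im\Omega_\Phi)$ induces $P_\pi$.
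\end{rem}

The next lemma recovers the complex structure on $Q$ from \eqref{holpair}. It serves for both uniqueness and existence.

\begin{lem}\label{recognition}
Let $X\xleftarrow{t}Q\xrightarrow{s}X'$ be submersions from a smooth manifold to holomorphic Poisson manifolds, with $\dim_\R Q=\dim_\R X+\dim_\R X'$. Let $\Omega_Q$ be a closed complex $2$-form with nondegenerate imaginary part which satisfies \eqref{holpair}.
\begin{enumerate}
\item $Q$ has a unique complex structure for which $\Omega_Q$ is holomorphic symplectic, and $s$ and $t$ are holomorphic for it.
\item A submersion $h$ from a complex manifold to $Q$ is holomorphic if $h^*\Omega_Q$ has type $(2,0)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\dim_\R Q=2n$. At a point of $Q$, put $A=t^*T^*_{1,0}X$ and $A'=s^*T^*_{1,0}X'$. Their complex dimensions add up to $n$, so the annihilator $W$ of $A+A'$ has dimension $n+\dim(A\cap A')$.

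If $v\in W$, then $t_*v$ and $s_*v$ have type $(0,1)$, so $v$ lies in both $t^!L_\pi$ and $s^!L_{\pi'}$. By \eqref{holpair}, $v+\iota_v\Omega_Q\in t^!L_\pi$ and $v-\iota_v\Omega_Q\in s^!L_{\pi'}$. So $\Omega_Q$ maps $W$ into $A\cap A'$, and $\dim(W\cap\ker\Omega_Q)\ge n$. On the other hand, $\ker\Omega_Q$ meets its conjugate only in $0$, since $\Im\Omega_Q$ is nondegenerate. Thus $\ker\Omega_Q$ has rank $n$ and lies in $W$.

This kernel is involutive because $\Omega_Q$ is closed. By the Newlander--Nirenberg theorem \cite{NN}, it is $T_{0,1}Q$ for a complex structure. Then $\Omega_Q$ is a closed nondegenerate $(2,0)$-form, and $T_{0,1}Q\subset W$ says that $s$ and $t$ are holomorphic.

For (2), if $v$ has type $(0,1)$ then $h^*(\iota_{h_*v}\Omega_Q)=0$, so $h_*v\in\ker\Omega_Q$.
\end{proof}

\subsection{The derivative}

\begin{defn}[{\cite[Section 4]{BG}}]
A \emph{weak holomorphic symplectic structure} $(\Phi,E)$ on a symplectic groupoid $(G,\omega)$ is a holomorphic symplectic groupoid $(\Phi,\Omega_\Phi)\toto(X,\pi)$ with a symplectic Morita equivalence $(E,\omega_E)$ between $(\Phi,\Im\Omega_\Phi)$ and $G$. With this structure, $G$ is called a \emph{weakly holomorphic symplectic groupoid}.

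A \emph{morphism} $(\Phi',E')\to(\Phi,E)$ is an isomorphism class of pairs $(Q,\alpha)$, where $Q$ is a holomorphic symplectic Morita equivalence between $\Phi$ and $\Phi'$, and $\alpha:Q\circ E'\to E$ is an isomorphism of real symplectic bibundles.
\end{defn}

\begin{prop}\label{derivative}
Let $(\Phi,E)$ be a weak holomorphic symplectic structure on any symplectic groupoid $G\toto(M,P)$. There is a complex $2$-form $\Omega_E$, with imaginary part $\omega_E$, which is equivariant for $\Omega_\Phi$. For each such form there is a unique generalized complex structure $(H,L)$ on $M$ with
\begin{equation}\label{key}
d\Omega_E=s^*H,\qquad t^!L_\pi=e^{\Omega_E}s^!L .
\end{equation}
Its real Poisson structure is $P$.
\end{prop}

\begin{proof}
Given a local section $\sigma$ of $s:E\to M$, define a map $\delta$ to $\Phi$ by $e=\delta(e)\cdot\sigma(s(e))$. Then $\delta(\varphi\cdot e)=\varphi\,\delta(e)$, so $\delta^*\Re\Omega_\Phi$ is equivariant for $\Re\Omega_\Phi$. Combining these local forms by a partition of unity on $M$ gives the real part of $\Omega_E$.

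The real form $d\Omega_E$ has the same pullback under $a$ and $\pr_E$. So does the Dirac structure $\Lambda=e^{-\Omega_E}t^!L_\pi$, because \eqref{holpair} for $Q=\Phi$ gives
\[
a^!\Lambda=e^{-\Omega_E}\,\pr_\Phi^!\big(e^{-\Omega_\Phi}t^!L_\pi\big)=e^{-\Omega_E}\,\pr_\Phi^!s^!L_\pi=\pr_E^!\Lambda .
\]
By Lemma \ref{descent}(1), there are a unique closed real form $H$ and a unique $H$-Dirac structure $L$ satisfying \eqref{key}.

Taking imaginary parts gives $t^!\gr P_\pi=e^{\omega_E}s^!\Im L$. By \eqref{realpair} and Remark \ref{determines}, $\Im L=\gr P$. Finally, let $v+\xi\in L$ be real. Then $v\in\Im L=\gr P$, so $v=0$. Now $s^*\xi$ is a real covector in $t^!L_\pi$, so $\xi=0$ by Example \ref{holpoisson}.
\end{proof}

We call $(H,L)$ the \emph{derivative} of $(\Phi,E)$. By Lemma \ref{descent}(1), any other choice of $\Omega_E$ has the form $\Omega_E+s^*b$, and it gives the isomorphic structure $(H+db,e^{-b}L)$. We fix a choice for each $(\Phi,E)$.

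\begin{rem}\label{comparison}
We check that this is the derivative of \cite[Sections 3--4]{BG}, which is defined by Courant reduction. There, for $\varphi\in\Phi$, one relates $v+\xi\in\TT_eE$ to $v'+\xi'\in\TT_{\varphi\cdot e}E$ when
\begin{equation}\label{relation}
v'=a_*(u,v),\quad a^*\xi'=\xi-\iota_u\Re\Omega_\Phi\quad\text{for some }u\in T_\varphi\Phi .
\end{equation}
If $K$ is the set of elements related to $0$, the reduction is $(K^\perp/K)/\Phi$, with the structure induced by the graph of $i\omega_E$. Since $s$ is anti-Poisson, one must then negate covectors to obtain a structure over $P$ rather than $-P$.

Apply $e^{\Re\Omega_E}$ to $\TT E$. The twist becomes $-s^*H$, and by equivariance the term $\iota_u\Re\Omega_\Phi$ disappears from \eqref{relation}. The relation now says that $s_*v=s_*v'$ and that $\xi,\xi'$ are pullbacks of the same covector on $M$. So $K$ becomes $\ker s_*$. After negating covectors, the reduction is $\TT M$ with twist $H$ and Lagrangian subbundle
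\[
\{s_*v+\eta:\iota_v\Omega_E+s^*\eta=0\}.
\]
Given $w+\eta\in L$, lift $w$ to a vector $v$. By \eqref{key}, $\iota_v\Omega_E+s^*\eta=t^*\zeta$ with $\zeta$ of type $(1,0)$. As in \eqref{generators}, $t^*\zeta=\iota_{\zeta_E}\Omega_E$ for a complex vector $\zeta_E$ killed by $s_*$. The lift $v-\zeta_E$ shows that the subbundle contains $w+\eta$. So it equals $L$.
\end{rem}

\subsection{Functoriality}

Let $(\Phi,E)$ and $(\Phi',E')$ have derivatives $(H,L)$ and $(H',L')$. Put $Z=E\times_ME'$, with its maps $t$, $t'$ and $r$ to $X$, $X'$ and $M$. Let $q:Z\to Q=Z/G$ be the quotient by the diagonal action. Then $Q$ is the composite of $E$ with the inverse of $E'$, so it is a real symplectic Morita equivalence, with $q^*\omega_Q=\omega_E-\omega_{E'}$. It comes with the isomorphism $Q\circ E'\to E$ given by $[q(e,e'),e']\mapsto e$.

The real pair underlying any morphism is uniquely isomorphic to this one, by $z\mapsto q(\alpha[z,e'],e')$. So a morphism $(\Phi',E')\to(\Phi,E)$ is the same as a form $\Omega_Q$ on $Z/G$, with imaginary part $\omega_Q$, which makes it a holomorphic symplectic Morita equivalence.

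For a real $2$-form $b$ on $M$, define
\[
\Theta_b=\Omega_E-\Omega_{E'}+r^*b
\]
on $Z$. By \eqref{key} we have $d\Theta_b=r^*(H-H'+db)$, as well as $t^!L_\pi=e^{\Omega_E}r^!L$ and $e^{\Theta_b}t'^!L_{\pi'}=e^{\Omega_E}r^!e^bL'$. Hence $b$ is a morphism $(H',L')\to(H,L)$ if and only if
\begin{equation}\label{criterion}
d\Theta_b=0\quad\text{and}\quad t^!L_\pi=e^{\Theta_b}t'^!L_{\pi'} .
\end{equation}

\begin{prop}\label{functor}
For each morphism $\Omega_Q$ there is a unique real $2$-form $b$ with $q^*\Omega_Q=\Theta_b$. The assignment $\Omega_Q\mapsto b$ makes differentiation a faithful functor.
\end{prop}

\begin{proof}
The map $r:Z\to M$ is a principal $\Phi\times\Phi'$-bundle. Both $q^*\Omega_Q$ and $\Omega_E-\Omega_{E'}$ are equivariant for $\Omega_\Phi-\Omega_{\Phi'}$, and they have the same imaginary part. By Lemma \ref{descent}(1), their difference is $r^*b$ for a unique real $b$. Since $\Omega_Q$ is closed and satisfies \eqref{holpair}, condition \eqref{criterion} holds. Clearly $b$ determines $\Omega_Q$.

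The identity morphism gives $b=0$, by equivariance of $\Omega_E$. For a composite, the quotient map is $(e,e'')\mapsto[q(e,e'),q'(e',e'')]$, and the holomorphic symplectic forms add. Adding the two defining equations on $E\times_ME'\times_ME''$ shows that the forms $b$ add.
\end{proof}

In \cite{BG} a morphism acts through \eqref{relation}, with $Q$ in place of $\Phi$. The transforms of Remark \ref{comparison} turn that relation into $e^b$, so the two functors agree.

\subsection{Uniqueness of integration}

\begin{thm}\label{full}
If $G$ has connected source fibres, then differentiation is full.
\end{thm}

\begin{proof}
Let $b$ satisfy \eqref{criterion}, and let $v\in\ker q_*$ be real. It is killed by $t_*$ and $t'_*$, so it lies in both $t^!L_\pi$ and $t'^!L_{\pi'}$. By \eqref{criterion}, the covector $\iota_v\Theta_b$ lies in $t^!L_\pi$. It is real, because $\Im\Theta_b=q^*\omega_Q$, so it vanishes by Example \ref{holpoisson}.

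The fibres of $q$ are connected, so Lemma \ref{descent}(2) gives $\Theta_b=q^*\Omega_Q$ for a closed form $\Omega_Q$ with imaginary part $\omega_Q$. From $\Theta_b$ it inherits equation \eqref{holpair} and equivariance on both sides. By Lemma \ref{recognition}(1), $\Omega_Q$ is holomorphic symplectic and the maps to $X$ and $X'$ are holomorphic. By Lemma \ref{recognition}(2) and equivariance, both actions are holomorphic. So $\Omega_Q$ is a morphism, and it differentiates to $b$.
\end{proof}

\begin{rem}
Equivalences in \cite{BG} may also involve an isomorphism of the real groupoids. By Lie's second theorem \cite{MX}, isomorphisms of Weinstein groupoids correspond bijectively to Poisson diffeomorphisms of their bases. Transporting structures along them extends Theorem \ref{main} to these equivalences, which then correspond to Courant isomorphisms covering diffeomorphisms.
\end{rem}

\section{Real analyticity and holomorphic local models}\label{sec:local}

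In this section we prove the local statement that takes the place of Bailey's normal form.

\begin{thm}\label{local}
Let $(H,L)$ be a generalized complex structure on $M$, and let $m\in M$. On a neighbourhood of $m$ there are a complex $2$-form $\beta$ and a submersion $p$ to a holomorphic Poisson manifold $(X,\pi)$, with $\pi$ vanishing at $p(m)$, such that
\[
d\beta=H,\qquad e^\beta L=p^!L_\pi .
\]
\end{thm}

\subsection{Real analytic gauges}\label{sec:analytic}

Let $\BB\subset\R^N$ be the closed unit ball, and let $C^{2,1/2}_0(\BB)$ be the H\"older space of $C^{2,1/2}$ functions vanishing on $\partial\BB$. We use two classical facts.
\begin{enumerate}
\item[(E1)] For a constant positive definite matrix $(g^{jk})$, the operator $\sum g^{jk}\partial_j\partial_k$ is an isomorphism $C_0^{2,1/2}(\BB)\to C^{0,1/2}(\BB)$ \cite[Theorem 6.14]{GT}.
\item[(E2)] Let $u$ be a $C^{2,1/2}$ solution, on an open set, of a system $S(x,u,\partial u,\partial^2u)=0$ with as many equations as unknowns, whose linearization at $u$ is elliptic. If $S$ is smooth then $u$ is smooth, and if $S$ is real analytic then $u$ is real analytic \cite{Morrey58}, \cite[Chapter 6]{Morrey66}.
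\end{enumerate}

\begin{prop}\label{analytic}
Near $m$ there are coordinates and a real $2$-form $b$, with $db=H$, such that the subbundle $e^bL$ is real analytic.
\end{prop}

\begin{proof}
By the Poincar\'e lemma we may assume that $H=0$, that $M$ is open in $\R^N$, and that $m=0$. Identify every fibre of $\TT M$ with $V=\R^N\oplus(\R^N)^*$, and let $L_0\subset V\otimes\C$ be the fibre of $L$ at $0$. For $u\in V\otimes\C$, write $\partial_u$ for the derivative along the vector part of $u$.

\smallskip\noindent\emph{The elliptic complex.}
Put $\hat u=\pair{u,\cdot\,}|_{L_0}$. Since $L_0$ is Lagrangian and has no nonzero real element, $u\mapsto\hat u$ is a real-linear isomorphism $V\to L_0^*$. On functions with values in $\wedge^\bullet L_0^*$, define
\[
D=\sum_j\widehat{dx^j}\wedge\partial_j ,
\]
so that $D^2=0$. Let $D^*$ be the formal adjoint for a constant Hermitian product $h$ on $L_0^*$. Then
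\[
\Delta=DD^*+D^*D=-\sum_{j,k}g^{jk}\partial_j\partial_k,\qquad g^{jk}=\Re h\big(\widehat{dx^j},\widehat{dx^k}\big),
\]
and $(g^{jk})$ is positive definite because $u\mapsto\hat u$ is injective.

A Lagrangian subbundle whose fibres are close to $L_0$ has the form $\{l+\tilde l:l\in L_0\}$, where $l\mapsto\tilde l$ is a linear map $L_0\to\overline{L_0}$ depending on the point. We record it by the $\wedge^2L_0^*$-valued function $\eps(l_1,l_2)=\pair{\tilde l_1,l_2}$. In coordinates, the bracket is given by
\[
\pair{[u_1,u_2],u_3}=\pair{\partial_{u_1}u_2,u_3}-\pair{\partial_{u_2}u_1,u_3}+\pair{\partial_{u_3}u_1,u_2}.
\]
Taking $u_j=l_j+\tilde l_j$, we see that involutivity means that the cyclic sum of $\partial_{l_1+\tilde l_1}\eps(l_2,l_3)$ vanishes. This is the Maurer--Cartan equation of \cite{LWX}. It has the form
\begin{equation}\label{MC}
D\eps+R(\eps,\partial\eps)=0
\end{equation}
for a constant bilinear map $R$.

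\smallskip\noindent\emph{Fixing the gauge.}
Let $\lambda\in\R$ be small, and let $u=Y+\gamma:\BB\to V$ be $C^1$-small, with vector part $Y$ and covector part $\gamma$. Put $\psi(x)=x-Y(x)$, and define a Lagrangian subbundle over $\BB$ by
\[
L^{\lambda,u}_x=e^{d\gamma}\big\{(d\psi_x)^{-1}v+(d\psi_x)^*\xi : v+\xi\in L_{\lambda\psi(x)}\big\}.
\]
For $\lambda>0$ this is $e^{\lambda^2d\gamma}(\lambda\psi)^!L$ with its covectors multiplied by $\lambda^{-2}$, so it is involutive wherever $u$ is smooth. Moreover $Y$ is a contraction of $\BB$ into its interior, so the local diffeomorphism $\lambda\psi$ takes an interior point to $0$. It therefore suffices to find $\lambda>0$ and $u$ such that, in the interior of $\BB$, $u$ is smooth and $L^{\lambda,u}$ is real analytic.

The function recording $L^{\lambda,u}$ is
\[
\eps^{\lambda,u}(x)=F\big(\lambda\psi(x),\partial u(x)\big),
\]
where $F$ is a fixed smooth map defined near the origin, with $F(0,0)=0$. At $\lambda=0$, to first order in $u$, an element $l_1=v+\xi$ of $L_0$ moves by $\partial_vY-\xi\circ dY+\iota_vd\gamma$. The pairing of this with $l_2\in L_0$ is
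\[
\pair{\partial_{l_1}u,l_2}-\pair{\partial_{l_2}u,l_1}=(D\hat u)(l_1,l_2).
\]
So the linearization of $u\mapsto\eps^{0,u}$ at $0$ is $u\mapsto D\hat u$. Now consider the equation
\begin{equation}\label{gauge}
D^*\eps^{\lambda,u}+DD^*\hat u=0 .
\end{equation}
Composition with the smooth map $F$ is a smooth operation on $C^{1,1/2}$. So the left side of \eqref{gauge} is a smooth map from a neighbourhood of the origin in $\R\times C_0^{2,1/2}(\BB,V)$ to $C^{0,1/2}(\BB,L_0^*)$. It vanishes at the origin, and its $u$-derivative there is $u\mapsto\Delta\hat u$, which is invertible by (E1). The implicit function theorem gives solutions $u_\lambda$ that tend to $0$ in $C^{2,1/2}$ as $\lambda\to0$.

\smallskip\noindent\emph{Regularity.}
Fix a small $\lambda>0$, and put $u=u_\lambda$ and $\eps=\eps^{\lambda,u}$. Equation \eqref{gauge} is a smooth quasilinear system whose leading coefficients along $u$ are close to those of $\Delta$. By (E2), $u$ is smooth in the interior of $\BB$. There $\eps$ satisfies \eqref{MC}. Applying $D$ to \eqref{gauge} and $D^*$ to \eqref{MC}, and adding, we get
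\[
\Delta\eps+D^*R(\eps,\partial\eps)=0 .
\]
This system is polynomial in $\eps$ and its derivatives. Its leading coefficients differ from those of $\Delta$ by $O(|\eps|)$, so it is elliptic when $\lambda$ is small. By (E2), $\eps$ is real analytic.
\end{proof}

\subsection{Complexification}

The following is the holomorphic version of the splitting theorem for Dirac structures \cite{Blohmann,BLM}.

\begin{lem}\label{splitting}
Let $\Lambda$ be an untwisted holomorphic Dirac structure near $0\in\C^N$. Near $0$ there are a closed holomorphic $2$-form $\beta_0$ and a holomorphic submersion $p_0$ to a holomorphic Poisson manifold $(X,\pi)$, with $\pi$ vanishing at $p_0(0)$, such that $e^{\beta_0}\Lambda=p_0^!\gr\pi$.
\end{lem}

\begin{proof}
We use induction on $N$. If the fibre at $0$ consists of covectors, then near $0$ the bundle $\Lambda$ is the graph of a Poisson bivector vanishing at $0$.

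Otherwise $\Lambda$ has a section $v+\xi$ with $v(0)\ne0$, and we choose coordinates on a polydisc in which $v=\partial/\partial z_1$. By isotropy, $\xi$ has no $dz_1$ term. Integrating its coefficients in $z_1$ gives a $1$-form $\gamma$ with $\iota_vd\gamma=\xi$. Then $v\in e^{-d\gamma}\Lambda$. By Lemma \ref{descent}(2), $e^{-d\gamma}\Lambda$ is the pullback of a Dirac structure on a polydisc in $\C^{N-1}$, to which the induction hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By Proposition \ref{analytic} we may assume that $H=0$ and that $L$ is real analytic near $m=0\in\R^N$. Extend an analytic frame of $L$ holomorphically to a neighbourhood of $0$ in $\C^N$. Isotropy and involutivity persist, by the identity theorem, so the extended frame spans a holomorphic Dirac structure $\Lambda$. For the inclusion $j:\R^N\to\C^N$ we have $L=j^!(\Lambda\oplus T_{0,1}\C^N)$.

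Lemma \ref{splitting} gives $e^{\beta_0}(\Lambda\oplus T_{0,1}\C^N)=p_0^!L_\pi$. Hence $e^\beta L=p^!L_\pi$, where $\beta=j^*\beta_0$ and $p=p_0\circ j$.

It remains to see that $p$ is a submersion at $0$. Any real covector at $p(0)$ is $\Im\zeta$ for some $\zeta$ of type $(1,0)$. Since $\pi$ vanishes there, $p^*\zeta\in L$. If $p^*\Im\zeta=0$, then $p^*\zeta$ is a real element of $L$, so it is zero. Thus the complex-linear covector $p_0^*\zeta$ vanishes on $\R^N$, hence on $\C^N$. Since $p_0$ is a submersion, $\zeta=0$.
\end{proof}

\section{Existence of integrations}\label{sec:exist}

Together with Propositions \ref{derivative} and \ref{functor} and Theorem \ref{full}, the following result proves Theorem \ref{main}.

\begin{thm}\label{existence}
Let $G$ be the Weinstein groupoid of $(M,P)$. Up to isomorphism, every generalized complex structure $(H,L)$ with real Poisson structure $P$ is the derivative of a weak holomorphic symplectic structure on $G$.
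\end{thm}

We construct the base $X$ in Section \ref{sec:transversal} and a complex form on $G$ in Section \ref{sec:mult}, and we combine them in Section \ref{sec:integration}.

\subsection{Holomorphic transversals}\label{sec:transversal}

\begin{lem}\label{transversal}
There are a holomorphic Poisson manifold $(X,\pi)$, a complex $2$-form $\beta$ on $X$, and a smooth map $f:X\to M$ which meets every symplectic leaf and is transverse to all of them, such that
\begin{equation}\label{chart}
d\beta=f^*H,\qquad L_\pi=e^\beta f^!L .
\end{equation}
\end{lem}

\begin{proof}
Apply Theorem \ref{local} at a point $m$, and let $f$ be a local section of $p$ through $m$. Pulling back by $f$, and writing $\beta$ for $f^*\beta$, gives \eqref{chart}. The imaginary part of the equation in Theorem \ref{local} shows that $\ker p_*\subset\im P$, so $f$ is transverse to the leaves. The leaves meeting it therefore fill an open set containing $m$. So countably many such maps meet all the leaves, and we take their disjoint union.

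To give the pieces a common dimension, note that the piece at $m$ has complex dimension $\dim(L_m\cap T^*_\C M)$. This is bounded. Its parity is independent of $m$, since it depends only on the connected component of $L_m$ in the space of Lagrangian subspaces. We can raise the dimension of a piece by $2$ as follows: replace $X$ by its product with the holomorphic symplectic plane $(\C^2,dz\wedge dw)$, compose $f$ with the projection, and add $dz\wedge dw$ to $\beta$. This preserves transversality and \eqref{chart}.
\end{proof}

\subsection{The multiplicative form}\label{sec:mult}

We use the integration theorem of Bursztyn, Crainic, Weinstein and Zhu \cite[Theorem 2.5]{BCWZ}. Let $G$ be a Lie groupoid with connected and simply connected source fibres, and let $A$ be its Lie algebroid, with anchor $\rho$. Let $\mu:A\to T^*M$ be a bundle map such that $\rho+\mu:A\to\TT M$ has isotropic image and takes the bracket of $A$ to the $H$-twisted bracket. The theorem gives a multiplicative real $2$-form $B$ on $G$ with $dB=s^*H-t^*H$ and $\iota_{\xi^R}B=t^*\mu(\xi)$ for all $\xi\in\Gamma(A)$.

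\begin{lem}\label{multiplicative}
There is a multiplicative complex $2$-form $\Omega_G$ on $G$, with imaginary part $\omega$, such that
\begin{equation}\label{onG}
d\Omega_G=s^*H-t^*H,\qquad t^!L=e^{\Omega_G}s^!L .
\end{equation}
\end{lem}

\begin{proof}
For real $1$-forms $\xi$ and $\eta$, the bracket
\[
[\II\xi+i\xi,\II\eta+i\eta]=[\II\xi,\II\eta]+i[\xi,\eta]_P
\]
is a section of $L$, so $[\II\xi,\II\eta]=\II[\xi,\eta]_P$. Also $\II(T^*M)$ is isotropic. So the theorem above applies to $\II\xi=P\xi+\mu(\xi)$, and we put $\Omega_G=B+i\omega$.

Then $\iota_{\xi^R}\Omega_G=t^*(\mu(\xi)+i\xi)$ and $t_*\xi^R=P\xi$, so $e^{\Omega_G}\xi^R\in t^!L$. Thus the $s^*H$-Dirac structure $e^{-\Omega_G}t^!L$ contains $\ker s_*$. By Lemma \ref{descent}(2) it equals $s^!L'$ for some $L'$. Pulling back to the units gives $L'=L$.
\end{proof}

\subsection{The integration}\label{sec:integration}

\begin{proof}[Proof of Theorem \ref{existence}]
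With $X$, $f$ and $\beta$ as in Lemma \ref{transversal}, define
\begin{align*}
\Phi&=X\times_MG\times_MX, & \Omega_\Phi&=t^*\beta+\Omega_G-s^*\beta,\\
E&=X\times_MG, & \Omega_E&=t^*\beta+\Omega_G .
\end{align*}
The orbits of $G$ are the symplectic leaves, so the conditions on $f$ say that $s:E\to M$ is a surjective submersion. Hence $\Phi\toto X$ is a Lie groupoid of dimension $2\dim X$, and $E$ is a Morita equivalence between $\Phi$ and $G$ \cite{MM}. Since $\Omega_G$ is multiplicative, so is $\Omega_\Phi$, and $\Omega_E$ is equivariant for $\Omega_\Phi$ and $\Omega_G$. Equations \eqref{chart} and \eqref{onG} give
\begin{align}
d\Omega_\Phi&=0, & t^!L_\pi&=e^{\Omega_\Phi}s^!L_\pi &&\text{on }\Phi,\label{onPhi}\\
d\Omega_E&=s^*H, & t^!L_\pi&=e^{\Omega_E}s^!L &&\text{on }E.\label{onE}
\end{align}

We show that $\Im\Omega_\Phi$ and $\Im\Omega_E$ are nondegenerate. To treat both at once, extend $f$ by the identity, and $b=\Im\beta$ by zero, to $X\sqcup M$. The pullback of $G$ to $X\sqcup M$ contains $\Phi$ and $E$ as open subsets, and its multiplicative form $\hat\omega=t^*b+\omega-s^*b$ restricts to the two forms in question.

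By \eqref{chart}, $e^bf^!\gr P$ is the graph of a bivector. So every covector $\zeta$ on $X\sqcup M$ can be written as $f^*\xi+\iota_wb$ with $f_*w=P\xi$. The vector $(w,\xi^R,0)$ is then tangent to the pullback groupoid, and its contraction with $\hat\omega$ is $t^*\zeta$. It follows that any $v\in\ker\hat\omega$ is killed by $t_*$. By inversion, it is also killed by $s_*$. Hence $v=(0,\xi^R,0)$ with $P\xi=0$, and $0=\iota_v\hat\omega=t^*f^*\xi$. So $\xi$ annihilates $\im P+\im f_*=TM$, and $v=0$.

By \eqref{onPhi} and Lemma \ref{recognition}(1), $\Omega_\Phi$ is holomorphic symplectic and $s,t:\Phi\to X$ are holomorphic. Multiplication and inversion are holomorphic by Lemma \ref{recognition}(2). So is the unit map, since $1_{t(\varphi)}=\varphi\varphi^{-1}$. Thus $\Phi$ is a holomorphic symplectic groupoid, and by Remark \ref{determines} it induces $\pi$.

Therefore $(\Phi,E)$, with $\omega_E=\Im\Omega_E$, is a weak holomorphic symplectic structure on $G$. Equation \eqref{onE} is exactly \eqref{key}, so its derivative is $(H,L)$.
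\end{proof}

We also recover the integrability criterion \cite[Theorem 7.1]{BG}.

\begin{cor}
A generalized complex structure is isomorphic to the derivative of a weakly holomorphic symplectic groupoid exactly when its real Poisson structure is integrable.
\end{cor}

\begin{proof}
Necessity is part of Proposition \ref{derivative}. An integrable Poisson manifold has a Weinstein groupoid \cite{MX}, so sufficiency is Theorem \ref{existence}.
\end{proof}

\begin{example}
Let $L$ be the graph of $i\omega_M$ for a symplectic form $\omega_M$. Then $G$ is the fundamental groupoid, with $\omega=t^*\omega_M-s^*\omega_M$. Whatever the dimension of $M$, we may take $X$ to be a point. The construction gives $\Phi=\pi_1(M)$, acting on the universal cover $E$, with $\Omega_E=-i\,s^*\omega_M$. The minus sign is the one noted in Remark \ref{comparison}.
\end{example}

\end{document}
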